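\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\newcommand\power{\mathcal{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\zfc{\mathrm{ZFC}}
\newcommand\crit{\operatorname{crit}}
\newcommand\lh{\operatorname{lh}}
\newcommand\ult{\operatorname{Ult}}
\newcommand\col{\operatorname{Col}}
\newcommand\res{\mathord{\upharpoonright}}

\title[$K^{c}$ constructions with countably complete extenders]
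{The failure of $K^{c}$ constructions \\ with countably complete extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Core model, $K^c$ construction, Background condition, Countably
complete extender, Iterability, Woodin cardinal}

\begin{document}
\begin{abstract}
We show that countable completeness is not a sufficient background condition
for building $K^{c}$ up to one Woodin cardinal. Assume there is a Woodin
cardinal with a measurable cardinal above it. Then the maximal construction
with countably complete extenders fails at a $1$-small level, before stage
$\omega_{2}$: a core does not exist, or is not iterable, or the next extender
is not unique. Moreover, there is a construction with countably complete
extenders which reaches a level whose standard parameter is not universal.
\end{abstract}
\maketitle

\section{Introduction}

A $K^{c}$ construction builds a premouse level by level. An extender may be
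put on the sequence only if it satisfies a \emph{background condition}, whose
purpose is to make the levels iterable. The oldest and weakest such condition
is countable completeness. It suffices for sequences of measures
\cite{mitchell}, and Schindler \cite{schindler} carried it considerably
further:

\begin{thm*}[Schindler]
If there is no sharp for an inner model with a proper class of strong
cardinals, then $K^{c}$ can be built from countably complete extenders, and
it is iterable and universal.
\end{thm*}

Beyond this point iteration trees are no longer almost linear, and the known
iterability proofs use stronger conditions: full background extenders
\cite{FSIT}, the certificates of Steel \cite{CMIP} and of Mitchell and
Schindler \cite{MiSch}, or Jensen's robustness (see \cite{JS}). As far as we
know, it has been open whether such a strengthening is needed in order to get
as far as one Woodin cardinal. The negative results we know of concern much
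larger mice. Larson and Sargsyan \cite{LS} showed that, consistently relative
to a Woodin limit of Woodin cardinals, the certified construction of
\cite{JSSS} does not converge; see also \cite{BLS}.

We prove that a strengthening is needed.

\begin{thm*}
Assume there is a Woodin cardinal with a measurable cardinal above it.
\begin{enumerate}
\item Every maximal $K^{c}$ construction with countably complete extenders
reaches, before stage $\omega_{2}$, a $1$-small level whose core does not
exist, or is not countably iterable, or admits two different countably
complete extenders.
\item There is a $K^{c}$ construction with countably complete extenders which
breaks down, because a standard parameter of its last level is not universal.
\end{enumerate}
\end{thm*}

The reason for both failures is that countable completeness is too absolute.
An iterate of a small inner model can recognize it correctly, even if that
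model is wrong about $\Sigma_{3}^{1}$ statements. Section \ref{sec:def}
contains the definitions and three preliminary lemmas. In section
\ref{sec:iterates} we show that such an iterate contains every countably
complete extender which is the only one for its level. Part (1) is proved in
section \ref{sec:maximal}, and part (2) in section \ref{sec:reals}.

Note that we do not determine which alternative occurs in (1), and that the
construction in (2) is not claimed to be maximal. We use Mitchell--Steel
indexing throughout, whereas \cite{schindler} uses Jensen's.

\section{\label{sec:def}Countably complete constructions}

Premice and iteration trees are as in \cite{outline}. We write $o(M)$ for the
ordinal height of $M$, $M|\gamma$ for its initial segment of height $\gamma$,
and $M\|\gamma$ for the passive version of $M|\gamma$. The passive extension
of $M$ by $\beta$ more levels is $J_{\beta}(M)$. If $E$ is an extender on the
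sequence with critical point $\kappa$, then $\nu(E)$ is the larger of
$\kappa^{+}$ and the strict supremum of the generators of $E$, and
$\lh(E)=\nu(E)^{+}$, both computed in the ultrapower. We regard $E\res\xi$ as
the set of pairs $(a,Y)$ with $a\in[\xi]^{<\omega}$ and $Y\in E_{a}$.

Woodin cardinals of a premouse are always witnessed by extenders on its
sequence. $M$ is \emph{$1$-small} if $M|\crit(E)$ has no Woodin cardinal
whenever $E$ is on its sequence or is its top extender. In that case
\begin{equation}
\text{if $M\|\gamma$ has a Woodin cardinal, then $M|\gamma$ is passive.}
\label{eq:small}
\end{equation}
Indeed, an extender indexed at $\gamma$ would have a Woodin cardinal below its
critical point, either outright or by reflection from its ultrapower.

\begin{defn}
Let $(P,E)$ be an active premouse and $y\subseteq E\res\nu(E)$.
\begin{enumerate}
\item A \emph{fiber} for $y$ is an order preserving map
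$g:\bigcup\{a\mid(a,Y)\in y\}\to\crit(E)$ such that $g[a]\in Y$ for all
$(a,Y)\in y$.
\item $E$ is \emph{$\mu$-complete} if every such $y$ of size $<\mu$ has a
fiber, and \emph{countably complete} if it is $\omega_{1}$-complete.
\item A \emph{candidate} for a passive premouse $P$ is a countably complete
$E$ such that $(P,E)$ is a premouse. An active premouse has no candidates.
\end{enumerate}
\end{defn}

For countable $y$, a fiber is a branch through a tree of finite
approximations. So its existence is absolute between transitive models of
$\zfc$ in which $y$ is countable.

\begin{defn}
A \emph{countably complete construction} is a sequence of premice $\cN_{\xi}$,
with cores $\cM_{\xi}=\mathfrak{C}_{\omega}(\cN_{\xi})$, such that:
\begin{enumerate}
\item $\cN_{0}=V_{\omega}$;
\item $\cN_{\xi+1}$ is either $J_{1}(\cM_{\xi})$, or $(\cM_{\xi},E)$ for a
candidate $E$;
\item for limit $\xi$, $\cN_{\xi}$ is the passive union of those premice which
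are proper initial segments of $\cM_{\zeta}$ for all large $\zeta<\xi$.
\end{enumerate}
It is \emph{maximal} if a candidate is added whenever there is one. It
\emph{breaks down} at $\xi$ if $\cM_{\xi}$ does not exist, that is, if one of
the standard parameters met in forming it is not solid or not universal. A
premouse is \emph{countably iterable} if every countable premouse which embeds
elementarily into it has an iteration strategy for countable $0$-maximal trees.
\end{defn}

This is the notion of construction from \cite[\S6]{outline}, with only the
background condition changed. We will use the following standard facts.

\begin{fact}[\cite{FSIT,outline}]\label{fact:trees}
\begin{enumerate}
\item Extenders used on opposite sides of a comparison are incompatible.
\item Suppose $E$ is used in a $0$-maximal tree. Then $\lh(E)$ is a cardinal
in the later models, and so is $\nu(E)$ if it is a limit ordinal. Each $E_{a}$
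is $\Sigma_{1}$-definable from parameters over the model to which $E$ is
applied.
\item Let $P$ be passive and $1$-small, with a largest cardinal and no Woodin
cardinal. Then a $0$-maximal tree $\cU$ on $P$ has at most one cofinal
wellfounded branch.
\end{enumerate}
\end{fact}

Clause (3) follows from the branch uniqueness theorem: every such branch has a
$Q$-structure, which by \eqref{eq:small} has the form $J_{\beta}(M(\cU))$.

\begin{fact}\label{fact:mice}
Let $M$ be an iterate of $M_{1}^{\#}$.
\begin{enumerate}
\item If $E$ is on the sequence of $M$ or is its top extender, and
$(\crit(E)^{+})^{M|\lh(E)}\leq\xi<\nu(E)$, then $E\res\xi\in M|\lh(E)$.
\item \cite[theorem 5.1]{outline} Suppose $k:Q\to Q'\lhd M$ is elementary,
$\crit(k)=\rho_{\omega}(Q)$, and no extender of $M$ is indexed at $\crit(k)$.
Then $Q\lhd M$.
\end{enumerate}
\end{fact}

Clause (1) is the initial segment condition, except for segments of type Z,
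for which it follows from Dodd solidity \cite{schimmerling,SSZ}.

\begin{lem}\label{lem:stage}
Let $\theta$ be regular and uncountable, and let
$\langle\cN_{\xi}\mid\xi\leq\theta\rangle$ be a construction. Then
$o(\cN_{\theta})=\theta$. If $\eta$ is an uncountable cardinal of
$\cN_{\theta}$, then there is $\xi<\theta$ such that
$\cN_{\xi}=\cM_{\xi}=\cN_{\theta}|\eta$ and
$\rho_{\omega}(\cN_{\zeta})\geq\eta$ for all $\zeta\in[\xi,\theta)$.
\end{lem}

\begin{proof}
This is as in \cite[\S11]{FSIT}. Call $\zeta<\theta$ \emph{permanent} if no
later stage below $\theta$ has a smaller $\rho_{\omega}$. Permanent stages are
unbounded in $\theta$. By universality of the parameters, if $\zeta$ is
permanent then $\cM_{\zeta}$ is a proper initial segment of all later levels.
So $\cN_{\theta}$ is the union of these $\cM_{\zeta}$, and has height $\theta$.

Let $\xi$ be the strict supremum of the permanent $\zeta$ with
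$o(\cM_{\zeta})<\eta$. Since $\eta$ is a cardinal of $\cN_{\theta}$, these
include all permanent stages with projectum below $\eta$. Hence no stage
$\geq\xi$ has projectum below $\eta$, and in particular
$o(\cN_{\xi})\geq\eta$. So $\xi$ is a limit ordinal and
$\cN_{\xi}=\cN_{\theta}|\eta$.
\end{proof}

\begin{defn}
A \emph{small model} is a model $L[A]$, with $A$ a bounded subset of
$\omega_{1}$, in which some countable ordinal is a Woodin cardinal.
\end{defn}

A small model and its iterates of countable length are each contained in
$L[x]$ for some real $x$. So if every real has a sharp, their rank initial
segments of countable height are countable, and the generic filters we take
over them exist in $V$.

\begin{lem}\label{lem:sharp}
Let $Q=(P,E)$ be a premouse of type I, such that $E$ is countably complete and
$P|\crit(E)$ has a Woodin cardinal. Let $s$ be the parameter-free
$\Sigma_{1}$ theory of $Q$. Then $L[s]$ satisfies that there is a small model
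which does not contain $s$.
\end{lem}

\begin{proof}
Let $\bar{Q}$ be the collapse of the $\Sigma_{1}$ hull of $\emptyset$ in $Q$,
and let $\bar{\kappa}$ be the critical point of its top measure. Then
$\bar{Q}$ is countable in $L[s]$, and $s\notin\bar{Q}$ by diagonalization.
Since $E$ is countably complete, all linear iterates of $\bar{Q}$ by the top
measure are wellfounded. Iterating through the ordinals leaves an inner model
whose $V_{\bar{\kappa}}$ is the universe of $\bar{Q}|\bar{\kappa}$. It omits
$s$ and has a Woodin cardinal $\delta<\bar{\kappa}$. Now take $L[A]$, where
$A\subseteq\delta$ lies in this model and codes $\bar{Q}|\delta$.
\end{proof}

The next lemma belongs to $Q$-theory \cite{KMS}; we include a proof. A real
$t$ is a \emph{$\Sigma_{3}^{1}(x)$ singleton} if $\{t\}$ is
$\Sigma_{3}^{1}(x)$.

\begin{lem}\label{lem:singleton}
Let $R$ be an inner model of $\zfc$ with a Woodin cardinal $\delta$, such that
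$\power(\delta)^{R}$ is countable. If $x\in R$ is a real, then $R$ contains
every $\Sigma_{3}^{1}(x)$ singleton of $V$.
\end{lem}

\begin{proof}
Let $h\subseteq\col(\omega,\delta)$ be $R$-generic. By a theorem of Woodin
(see \cite[\S6]{neeman}), relativized to $x$, every $\Delta_{2}^{1}(x)$ game
is determined in $R[h]$.

Let $\{t\}=\{y\mid\exists z\,C(y,z)\}$, where $C$ is $\Pi_{2}^{1}(x)$ and
$t\subseteq\omega$. In the game $G_{n}$, player I produces $(y_{0},z_{0})$ and
player II produces $(y_{1},z_{1})$. Let $B_{0}$ be the set of plays for which
``$C(y_{0},z_{0})$ and $n\in y_{0}$'' fails, and $B_{1}$ the set of plays for
which ``$C(y_{1},z_{1})$ and $n\notin y_{1}$'' fails. These
$\Sigma_{2}^{1}(x)$ sets cover all plays. Reduce them to a partition into
$\Sigma_{2}^{1}(x)$ sets $D_{0}\subseteq B_{0}$ and $D_{1}\subseteq B_{1}$,
and let I win the plays in $D_{1}$. By Shoenfield absoluteness the same
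formulas define a partition in $R[h]$, so $G_{n}$ is determined there. Being a
winning strategy is a $\Pi_{2}^{1}(x)$ property, so the strategy also wins in
$V$. But in $V$, by playing $t$ and a witness, I wins if $n\in t$ and II wins
if $n\notin t$. So $t$ is definable from $x$ in $R[h]$, and $t\in R$ by
homogeneity.
\end{proof}

\section{\label{sec:iterates}Countably complete extenders in iterated
ultrapowers}

In this section we assume that every real has a sharp.

\begin{notation}\label{not:W}
Let $W_{0}$ be a small model, $\mu_{0}$ its least measurable cardinal, and
$U_{0}\in W_{0}$ a normal measure on $\mu_{0}$. Let $W_{\beta}$,
$\mu_{\beta}$, $U_{\beta}$ and $j_{\beta,\gamma}$, for
$\beta\leq\gamma\leq\omega_{1}$, come from iterating $U_{0}$. Set
\[
W=W_{\omega_{1}},\qquad\mu=\mu_{\omega_{1}}=\omega_{1}^{V},\qquad
\theta=(\mu^{+})^{W}<\omega_{2}^{V}.
\]
\end{notation}

Let $P\in H(\theta)^{W}$ be a premouse, and let $f\in W$ map $\mu$ onto $P$.
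Every countable subset of $P$ is contained in $f[\gamma]$ for some
$\gamma<\mu$, and each $f[\gamma]$ is countable. So if $(P,E)\in W$ is a
premouse, then $E$ is countably complete in $V$ if and only if $W$ satisfies
\begin{equation}
\text{every $y\subseteq E\res\nu(E)$ of size $<\mu$ has a fiber after forcing
with $\col(\omega,y)$.}\label{eq:virtual}
\end{equation}
Thus $W$ recognizes those candidates which it contains. We now show that it
does contain them, provided they are unique. The proof splits according to the
cofinality in $V$ of the successor of the critical point, as does the recovery
of measures inside the model $C^{*}$ in \cite{KMV,yaar}.

\begin{thm}\label{thm:inW}
If $P\in H(\theta)^{W}$ has exactly one candidate $E$, then $E\in W$.
\end{thm}

\begin{proof}
Let $f$ be as above, $\nu=\nu(E)$ and $\tau=(\crit(E)^{+})^{P}$. It suffices
to show that $E\res\nu\in W$. For $\zeta<\tau$ let
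\[
e_{\zeta}=\{(a,Y)\in E\res\nu\mid Y\in P|\zeta\}.
\]
This set is coded by a subset of $\nu$ in $\ult(P,E)$, so $e_{\zeta}\in P$.

\emph{Case 1: $\mathrm{cf}^{V}(\tau)>\omega$.} Let
$Z=f^{-1}[E\res\nu]\subseteq\mu$. For each $\gamma<\mu$ there is $\zeta$ with
$Z\cap\gamma=f^{-1}[e_{\zeta}]\cap\gamma$, so $Z\cap\gamma\in W$. Hence for
limit $\beta<\omega_{1}$ we have $Z\cap\mu_{\beta}\in W_{\beta}$, and so
$Z\cap\mu_{\beta}=j_{\beta',\beta}(z)$ for some $\beta'<\beta$ and
$z\in\power(\mu_{\beta'})^{W_{\beta'}}$. Since this power set is countable,
Fodor's lemma gives one pair $\beta',z$ which works for unboundedly many
$\beta$. Then $Z=j_{\beta',\omega_{1}}(z)\in W$.

\emph{Case 2: $\mathrm{cf}^{V}(\tau)=\omega$.} Choose an infinite
$\alpha<\mu$ such that $e_{\zeta}\in f[\alpha]$ for cofinally many
$\zeta<\tau$. Let $T=\{\gamma<\alpha\mid f(\gamma)\subseteq E\res\nu\}$, so
that $E\res\nu=\bigcup f[T]$. Since $E$ is the only candidate, $T$ is the only
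subset of $\alpha$ with the following properties:
\begin{enumerate}
\item $T=\{\gamma<\alpha\mid f(\gamma)\subseteq\bigcup f[T]\}$;
\item $\bigcup f[T]=E'\res\nu$ for a premouse $(P,E')$ with $\nu(E')=\nu$;
\item for every $\gamma<\mu$, the set $f[\gamma]\cap\bigcup f[T]$ has a fiber.
\end{enumerate}
Choose $\beta<\omega_{1}$ such that $\alpha<\mu_{\beta}$ and $P,f,\nu$ are in
the range of $j_{\beta,\omega_{1}}$. Let $h$ be $W_{\beta}$-generic for the
collapse of $(2^{\mu_{\beta}})^{W_{\beta}}$ to $\omega$. Take a real
$x\in W_{\beta}[h]$ which codes the structure
$(H(\mu_{\beta}^{+})^{W_{\beta}},U_{\beta})$, the preimages of $P,f,\nu$, and
a bijection from $\omega$ onto $\alpha$. Let $t\subseteq\omega$ code $T$ via
this bijection.

By iterating the coded structure $\omega_{1}^{V}$ times, $L[x]$ recovers $P$,
$f$ and $\nu$. The existence of each fiber in (3) can be decided in a collapse
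extension. So for any real $t'$, the assertion that $t'$ codes a set
satisfying (1)--(3) is a first order statement about $x$, $t'$ and
$\omega_{1}^{V}$ in $L[x,t']$. It can therefore be read off $(x,t')^{\#}$.
Hence $t$ is a $\Sigma_{3}^{1}(x)$ singleton.

The Woodin cardinal of $W_{\beta}$ remains Woodin in the small extension
$W_{\beta}[h]$. By lemma \ref{lem:singleton}, $t\in W_{\beta}[h]$, and so
$T\in W_{\beta}[h]$. Applying this to two mutually generic filters gives
$T\in W_{\beta}$. Since $T$ is bounded in $\mu_{\beta}$, we get $T\in W$.
\end{proof}

\begin{cor}\label{cor:inW}
Let $\langle\cN_{\zeta}\mid\zeta\leq\xi\rangle$, with $\xi\leq\theta$, be a
maximal countably complete construction in which each $\cM_{\zeta}$,
$\zeta<\xi$, has at most one candidate. Then it belongs to $W$, where it is
the unique maximal construction of its length with background condition
\eqref{eq:virtual}.
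\end{cor}

\begin{proof}
By induction on $\zeta$. If $\cM_{\zeta}\in H(\theta)^{W}$, then by theorem
\ref{thm:inW} its candidates are exactly the extenders for it in $W$ which
satisfy \eqref{eq:virtual} there. Cores and limits are absolute.
\end{proof}

\section{\label{sec:maximal}The maximal construction}

\begin{thm}\label{thm:maximal}
Assume there is a Woodin cardinal with a measurable cardinal above it. Run a
maximal countably complete construction for $\omega_{2}$ steps, or until it
breaks down. Then there is $\xi<\omega_{2}$ such that $\cN_{\zeta}$ is
$1$-small for all $\zeta\leq\xi$ and one of the following holds:
\begin{enumerate}
\item $\cM_{\xi}$ does not exist;
\item $\cM_{\xi}$ is not countably iterable;
\item $\cM_{\xi}$ has two different candidates.
\end{enumerate}
\end{thm}

\begin{rem}
Each alternative is a failure of iterability. For (1) this is the solidity
theorem \cite[\S8]{FSIT}. In (3) the two candidates form a nontrivial
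bicephalus, which is not iterable by \cite[\S9]{FSIT} and
\cite{schlutzenberg}.
\end{rem}

\begin{proof}[Proof of theorem \ref{thm:maximal}]
Suppose there is no such $\xi$. Call a small model \emph{good} if, for one of
its countable Woodin cardinals $\delta$, it satisfies ``$M_{1}^{\#}$ exists
and is iterable for all stacks of trees in $V_{\delta}$''.

Good models exist. The quoted statement holds in $V$ of the given Woodin
cardinal \cite{FSIT,outline}. So it holds in $L[A^{*}]$, where $A^{*}$ codes
$V_{\gamma}$ for an inaccessible $\gamma$ between the Woodin and the
measurable cardinal. Collapse a countable elementary submodel which contains
$(A^{*})^{\#}$. If $A$ is the image of $A^{*}$, then $L[A]$ is good.

Let $W_{0}$ be any good model, and use notation \ref{not:W}.

\begin{claim}\label{claim:fast}
There is $\xi<\theta$ such that $\cN_{\xi}$ is not $1$-small.
\end{claim}

We first deduce the theorem from the claim. Let $\xi$ be least such that
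$\cN_{\xi}$ is not $1$-small. Then $\cN_{\xi}=(\cM_{\xi-1},E)$, with a Woodin
cardinal below $\crit(E)$. Since $\cM_{\xi-1}$ is $1$-small, the initial
segment condition shows that $\cN_{\xi}$ is of type I. Let $s$ be its
$\Sigma_{1}$ theory. This real does not depend on $W_{0}$.

By corollary \ref{cor:inW}, $W$ satisfies that $s$ is the $\Sigma_{1}$ theory
of the first level which is not $1$-small in the maximal construction with
background condition \eqref{eq:virtual}. By elementarity $s\in W_{0}$, and $s$
has the same definition in $W_{0}$, with $\mu_{0}$ in place of $\mu$. This
holds for every good model. So $s$ is the unique real which has this
definition in some good model $L[A]$. Since the theory of $L[A]$ can be read
off $A^{\#}$, it follows that $s$ is a $\Sigma_{3}^{1}$ singleton. By lemma
\ref{lem:singleton}, $s$ belongs to every small model. This contradicts lemma
\ref{lem:sharp}.
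\end{proof}

It remains to prove claim \ref{claim:fast}. As in the universality proofs of
\cite{SchSt,schindler,MiSch}, we compare the construction with a mouse and
find an extender which it has overlooked. We have to allow the construction to
move in the comparison, so the extender is pulled back along the iteration.

\begin{proof}[Proof of claim \ref{claim:fast}]
Suppose that $\cN_{\xi}$ is $1$-small for all $\xi<\theta$. By corollary
\ref{cor:inW}, $\langle\cN_{\xi}\mid\xi\leq\theta\rangle\in W$. Let
$N=\cN_{\theta}$. \emph{From now on we work in $W$}, unless $V$ is mentioned.
Here $\mu$ is inaccessible, $\theta=\mu^{+}=o(N)$, sets of hereditary size
$\leq\theta$ have sharps, and $M_{1}^{\#}$ is $(\theta+1)$-iterable. We will
find
\begin{equation}
\text{a cardinal $\eta$ of $N$ and a $\mu$-complete $E^{*}$ such that
$(N|\eta,E^{*})$ is a premouse.}\label{eq:goal}
\end{equation}
This gives a contradiction. Indeed, $E^{*}$ satisfies \eqref{eq:virtual}, so
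it is a candidate in $V$. Take $\xi$ with $\cM_{\xi}=N|\eta$ from lemma
\ref{lem:stage}. By maximality $\cN_{\xi+1}$ is active and has height $\eta$.
So $\rho_{1}(\cN_{\xi+1})<\eta$, contrary to that lemma.

Suppose first that $N$ has a Woodin cardinal $\delta$. Then
$N=J_{\theta}(N|\delta)$ by \eqref{eq:small}. Let $\kappa\in(\delta,\theta)$
have cofinality $\mu$ and be a limit of Silver indiscernibles for
$L[N|\delta]$. The tails of the indiscernibles below $\kappa$ generate a
$\mu$-complete measure on $\power(\kappa)\cap N$. Its trivial completion
satisfies \eqref{eq:goal} with $\eta=(\kappa^{++})^{N}$. So we may assume that
$N$ has no Woodin cardinal.

\begin{claim}\label{claim:iterable}
There is a passive, $1$-small, $(0,\theta+1)$-iterable premouse $P\unrhd N$
with the same bounded subsets of $\theta$ as $N$.
\end{claim}

\begin{proof}
Let $\Omega$ be large and regular. Consider any $X\prec H(\Omega)$ of size
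$\mu$ which contains the construction and has $\alpha=X\cap\theta\in\theta$.
The collapse of $X$ sends $N$ to $\cN_{\alpha}=\cM_{\alpha}$. If $N$ has a
largest cardinal, let $P=N$.

Otherwise $\cN_{\alpha}=N|\alpha$, and by lemma \ref{lem:stage} no later stage
projects below $\alpha$. By \eqref{eq:small}, no extender is added as long as
$\alpha$ remains Woodin. So $\cM_{\alpha+\beta}=J_{\beta}(N|\alpha)$, up to
and including the first $\beta>0$ for which $\alpha$ is not Woodin in
$J_{\beta}(N|\alpha)$. There is such a $\beta$, since $\alpha$ is not Woodin
in $N$. As $N^{\#}\in X$, there is also a first $\gamma>0$ such that $\theta$
is not Woodin in $J_{\gamma}(N)$. Let $P=J_{\gamma}(N)$. The collapse of $X$
sends $P$ to $\cM_{\alpha+\beta}$. So $P$ is a premouse with no new bounded
subsets of $\theta$, and $\theta$ is its largest cardinal.

In both cases fact \ref{fact:trees}(3) applies to $P$. Moreover, every
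countable $\bar{P}$ which embeds elementarily into $P$ embeds elementarily
into some $\cM_{\xi}$, $\xi<\theta$. So in $V$ it has a strategy for countable
trees.

Suppose that choosing the unique cofinal wellfounded branch is not a
$(\theta+1)$-strategy for $P$. Then some putative tree $\cU$ on $P$ of length
at most $\theta$ has an illfounded last model, or has limit length and no
cofinal wellfounded branch. Collapse a countable elementary submodel of
$H(\Omega)$ containing $\cU^{\#}$, to get a putative tree $\bar{\cU}$ on some
$\bar{P}$ as above. By fact \ref{fact:trees}(3), $\bar{\cU}$ follows the
strategy which $\bar{P}$ has in $V$. So it has limit length, and has a cofinal
wellfounded branch in $V$. By Shoenfield absoluteness it has one in a collapse
extension of $L[\bar{\cU}]$, and by uniqueness this branch lies in
$L[\bar{\cU}]$. This is recorded in $\bar{\cU}^{\#}$, hence in $\cU^{\#}$. So
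$\cU$ has a cofinal wellfounded branch, a contradiction.
\end{proof}

Compare $P$ with $M_{1}^{\#}$, using padded $0$-maximal trees $\cU$ on $P$ and
$\cT$ on $M_{1}^{\#}$. For $\beta<\theta$ the model $M_{\beta}^{\cT}$ has size
$<\theta$, so no nondropping iterate of $P$ is an initial segment of it. No
nondropping iterate of $M_{1}^{\#}$ is $1$-small. So the comparison lasts for
$\theta$ steps, and we stop with trees of length $\theta+1$. Let
\[
N'=M_{\theta}^{\cU}\|\theta=M_{\theta}^{\cT}\|\theta.
\]
The lengths of the extenders used are cardinals of $N'$, and they are cofinal
in $\theta$.

Let $\sigma:H\to H(\Omega)$ be elementary, where $H$ is transitive, of size
$\mu$ and closed under sequences of length $<\mu$, the range of $\sigma$
contains both trees, and $\sigma(\alpha)=\theta$ for $\alpha=\crit(\sigma)$.
As usual, $\alpha$ lies on both main branches, above all drops. The extenders
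used on these branches after $\alpha$ have critical points $\geq\alpha$, and
$M_{\alpha}^{\cT}$, $M_{\alpha}^{\cU}$ and $N'$ have the same subsets of
$\alpha$. Since the models of $\cT$ before the last have size $<\theta$,
\[
M_{\alpha}^{\cT}\in H\quad\text{and}\quad
\pi:=i_{\alpha,\theta}^{\cT}=\sigma\res M_{\alpha}^{\cT}.
\]
The map $\pi$ is not the identity, so its critical point is $\alpha$. In
particular $\alpha$ is regular in $N'$.

\begin{claim}\label{claim:i}
The main branch of $\cU$ does not drop, $N$ has no largest cardinal, and
$i=i_{0,\theta}^{\cU}\res N$ is an elementary embedding of $N$ into $N'$.
Moreover, if $z\in N$ and $Z\in N'$, then $\{x\in z\mid i(x)\in Z\}\in N$.
\end{claim}

\begin{proof}
If the branch drops, its models from the drop on have size $<\theta$, except
for the last. Then $i_{\alpha,\theta}^{\cU}$ also agrees with $\sigma$ on
$\power(\alpha)\cap N'$. So the first extenders used on the two main branches
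after $\alpha$ are compatible, contrary to fact \ref{fact:trees}(1). The same
argument, applied to the images of $N|(\gamma^{+})^{N}$, shows that
$i(\gamma)<\theta$ whenever $(\gamma^{+})^{N}<\theta$.

Suppose $\rho$ is the largest cardinal of $N$. Then
$\rho'=\sup i[\rho]<\theta$. If $w\in N$ wellorders $\rho$, then
$i(w)\cap(\rho'\times\rho')$ is a wellorder in $N'$ which is at least as long
as $w$. So $N'$ has no cardinals above $\rho'$, which is false. Hence $N$ has
no largest cardinal and $i[\theta]\subseteq\theta$. It follows that
$i:N\to N'$ is elementary.

Every proper initial segment of $\cU$ can be regarded as a tree on
$N|\gamma$, for a large successor cardinal $\gamma$ of $N$. So by fact
\ref{fact:trees}(2), if $D$ is applied to $M_{\beta}^{\cU}$ on the main
branch, then each $D_{a}$ is an element of $M_{\beta}^{\cU}$. The last
assertion now follows by induction along the branch. At a limit stage, replace
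$Z$ by a preimage. At a successor stage, replace $Z=[a,f]_{D}$ by
\[
\big\{y\in i_{0,\beta}^{\cU}(z)\bigm|\{u\mid y\in f(u)\}\in D_{a}\big\}
\in M_{\beta}^{\cU}.\qedhere
\]
\end{proof}

We identify finite sets of ordinals with increasing sequences. For a set $Y$
of finite sequences of ordinals, write $Y\res\xi=Y\cap\xi^{<\omega}$, and call
$\{u\mid a^{\frown}u\in Y\}$ the \emph{section} of $Y$ at $a$. Let
$\tau=(\alpha^{+})^{N}$ and $\tau'=(\alpha^{+})^{N'}$.

\begin{claim}\label{claim:commute}
\begin{enumerate}
\item $i(\alpha)=\alpha$ and $i(\tau)=\sup i[\tau]=\tau'$.
\item Every subset of $\alpha^{<\omega}$ in $N'$ is a section of $i(Y)$ for
some $Y\subseteq\alpha^{<\omega}$ in $N$.
\item If $Y\subseteq\alpha^{<\omega}$ is in $N$, then $Y\in H$, and for all
$\xi<\theta$
\[
\sigma(Y)\res\xi\in N\quad\text{and}\quad
i(\sigma(Y)\res\xi)=\pi(i(Y))\res i(\xi).
\]
\end{enumerate}
\end{claim}

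\begin{proof}
Let $i_{0}=i_{0,\alpha}^{\cU}$. By elementarity, $\alpha$ is a limit cardinal
of $N$ and is closed under $i$, and
$\sigma^{-1}(i)=i\res(N|\alpha)=i_{0}\res(N|\alpha)$. If $z\in N$ were cofinal
in $\alpha$ of order type $<\alpha$, then $i(z)\cap\alpha$ would show that
$\alpha$ is singular in $N'$. So $\alpha$ is regular in $N$. Every element of
$M_{\alpha}^{\cU}$ has the form $i_{0}(f)(a)$, where
$a\in[\alpha]^{<\omega}$ and $f\in P$ has domain $[\gamma]^{|a|}$ for some
$\gamma<\alpha$. This gives (1) and (2) with $i_{0}$ in place of $i$.

Let $Y\subseteq\alpha^{<\omega}$ be in $N$, and let $Y'=i_{0}(Y)$. Then
$Y'\in M_{\alpha}^{\cT}\subseteq H$. Since $Y$ is the preimage of $Y'$ under
$\sigma^{-1}(i)$, also $Y\in H$. For all $\xi<\alpha$ we have
$Y\res\xi\in N|\alpha$ and $i(Y\res\xi)=Y'\res i(\xi)$. Applying $\sigma$ to
this statement, we get for all $\xi<\theta$ that $\sigma(Y)\res\xi\in N$ and
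\[
i(\sigma(Y)\res\xi)=\pi(Y')\res i(\xi).
\]

For $\xi=\alpha$ this says that
$i_{\alpha,\theta}^{\cU}(Y')=\pi(Y')\res i(\alpha)$. By taking sections, the
same holds for every subset $Y'$ of $\alpha^{<\omega}$ in $N'$. If
$i_{\alpha,\theta}^{\cU}$ had critical point $\alpha$, we would again have
compatible extenders on the two sides. So $i_{\alpha,\theta}^{\cU}$ fixes
$\alpha$, $\tau'$ and all subsets of $\alpha^{<\omega}$, and we may replace
$i_{0}$ by $i$.
\end{proof}

Let $F$ be the extender over $N$ derived from $\sigma$, and $G$ the extender
over $N'$ derived from $\pi$, both of length $\theta$. The extender $F$ is
$\mu$-complete. To see this, take fewer than $\mu$ pairs $(a,Y)\in F$. The
sets $Y$, together with the positions of the sets $a$ in the increasing
enumeration of their union, form a list which belongs to $H$. The image of
this list under $\sigma$ is realized by an increasing sequence of ordinals
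below $\theta$. So the list itself is realized below $\alpha$.

We also have, for $\tau\leq\xi<\theta$,
\begin{equation}
F\res\xi\in N\implies i(F\res\xi)=G\res i(\xi).\label{eq:image}
\end{equation}
Indeed, in this case the function $\varphi(Y)=\sigma(Y)\res\xi$ belongs to
$N$. By claim \ref{claim:commute}(3), $i(\varphi)$ agrees with
$Y'\mapsto\pi(Y')\res i(\xi)$ on the range of $i$. Both functions commute with
taking sections at elements of $\alpha^{<\omega}$, so by claim
\ref{claim:commute}(2) they are equal.

Let $E$ be the first extender used on the main branch of $\cT$ after $\alpha$.
Let $\nu'=\nu(E)$ and $\eta'=\lh(E)$, so that $E\res\nu'=G\res\nu'$. Since
$\eta'$ is a cardinal of $N'$, we have $G\res\nu'\notin N'$. By fact
\ref{fact:mice}(1), $G\res\xi\in N'$ whenever $\tau'\leq\xi<\nu'$. Let $\nu$
be least such that $i(\nu)\geq\nu'$. Note that $\nu\geq\tau$.

\begin{claim}\label{claim:nu}
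$F\res\xi\in N$ for $\tau\leq\xi<\nu$, but $F\res\nu\notin N$. The strict
supremum of $i[\nu]$ is $\nu'$. If $\nu$ is a limit ordinal, then it is a
cardinal of $N$.
\end{claim}

\begin{proof}
Suppose $\xi\geq\tau$ and $i[\xi]\subseteq\xi'<\nu'$. Then $\xi'\geq\tau'$,
and $F\res\xi$ is the set of $(a,Y)\in[\xi]^{<\omega}\times N|\tau$ which $i$
maps into $G\res\xi'\in N'$. So $F\res\xi\in N$ by claim \ref{claim:i}. This
applies to every $\xi\in[\tau,\nu)$. On the other hand $F\res\nu\notin N$, by
\eqref{eq:image}. So it does not apply to $\xi=\nu$, which means that the
strict supremum of $i[\nu]$ is $\nu'$.

If $\nu$ is a limit ordinal, then so is $\nu'$, and hence $\nu'$ is a cardinal
of $N'$. If $\rho=|\nu|^{N}<\nu$, then $i(\nu)<(i(\rho)^{+})^{N'}\leq\nu'$,
contrary to the choice of $\nu$.
\end{proof}

Let $S$ be the image of $N|\alpha$ in the ultrapower by $F\res\nu$, and define
$k:S\to N$ by $k([a,f])=\sigma(f)(a)$. Then $k$ is elementary and
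$k\res\nu$ is the identity.

\begin{claim}\label{claim:cohere}
$\nu\in S$. If $\eta=(\nu^{+})^{S}$, then $\eta=(\nu^{+})^{N}$ and
$S|\eta=N|\eta$.
\end{claim}

\begin{proof}
Since $\nu'<i_{E}(\alpha)$, there are $f':\alpha^{<\omega}\to\alpha$ in $N'$
and $a\in[\nu']^{<\omega}$ with $\pi(f')(a)\geq\nu'$. As in the proof of claim
\ref{claim:commute}, there are $f:\alpha^{<\omega}\to\alpha$ in $N$ and
$b\in\alpha^{<\omega}$ with $f'(u)=i(f)(b^{\frown}u)$ for all $u$. Let
$g(\zeta)=\sup f[(\zeta+1)^{<\omega}]$ for $\zeta<\alpha$. Choose
$\xi\in[\alpha,\nu)$ with $a\subseteq i(\xi)+1$. By claim
\ref{claim:commute}(3),
\[
i(\sigma(g)(\xi))=\pi(i(g))(i(\xi))\geq\pi(f')(a)\geq\nu'.
\]
So $\sigma(g)(\xi)$ is an ordinal $\geq\nu$ in the range of $k$. Hence
$\nu\in S$.

Next we show that $S|\eta=N\|\eta$. This is clear if $k(\nu)=\nu$, since $k$
is then the identity on $S|\eta$. Otherwise $\nu=\crit(k)$, so $\nu$ is a
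cardinal of $N$ by claim \ref{claim:nu}. The $Q\lhd S$ with $\nu\in Q$ and
$\rho_{\omega}(Q)=\nu$ are cofinal in $S|\eta$. Such a $Q$ is the collapse of
the hull of $\nu$ and a parameter in $k(Q)$, so $Q$ and $k\res Q$ belong to
$N$. Fact \ref{fact:mice}(2), applied to $i(k\res Q)$, gives $i(Q)\lhd N'$.
Hence $Q\lhd N$.

Finally, suppose $\eta<(\nu^{+})^{N}$. For every
$Y\subseteq\alpha^{<\omega}$ in $N$, the set $\sigma(Y)\res\nu$ lies in
$S|\eta$. So all these sets occur in one sequence
$\langle Z_{\zeta}\mid\zeta<\nu\rangle\in N$. Let
$\langle Z'_{\zeta}\mid\zeta<i(\nu)\rangle$ be its image under $i$. By claim
\ref{claim:commute}(3), every $\pi(i(Y))\res\nu'$ occurs in
\[
\langle Z'_{\zeta}\res\nu'\mid\zeta<\nu'\rangle\in N'.
\]
Every subset of $\nu'$ in $N'|\eta'$ belongs to the ultrapower by $E$. So it
has the form $\{\xi<\nu'\mid a^{\frown}\langle\xi\rangle\in\pi(Y')\}$, with
$a\in(\nu')^{<\omega}$ and $Y'\in N'$. By claim \ref{claim:commute}(2) we may
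take $Y'$ in the range of $i$. Therefore $\power(\nu')\cap N'|\eta'$ has size
$|\nu'|$ in $N'$. This is impossible, since $\eta'=(\nu'^{+})^{N'}$.
\end{proof}

Let $E^{*}$ be the trivial completion of $F\res\nu$. By claim
\ref{claim:cohere} it has length $\eta$ and coheres with $N|\eta$. We check
the remaining clauses in the definition of a premouse
\cite[definition 2.4]{outline}.

First, $\nu(E^{*})=\nu$. Otherwise $F\res\nu$ could be derived from the
ultrapower of $N|\tau$ by $F\res\xi$ for some $\xi\in[\tau,\nu)$, and would
belong to $N$.

Second, $E^{*}$ is not of type Z. If $\nu=\lambda+1$, then
$F\res\lambda\in N|\eta$, so the successor of $\lambda$ in the ultrapower by
$F\res\lambda$ is smaller than $\eta$.

Third, let $\tau\leq\xi<\nu$, and suppose that $F\res\xi$ has natural length
$\xi$ and is not of type Z. By \eqref{eq:image} and elementarity,
$i(F\res\xi)=E\res i(\xi)$ has natural length $i(\xi)<\nu'$ and is not of type
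Z. By the initial segment condition for $E$, its trivial completion is on the
sequence of $N'$, or on the sequence of the ultrapower by the extender of $N'$
indexed at $i(\xi)$. By elementarity the corresponding statement holds of
$F\res\xi$ in $N$. The index is below $(\xi^{+})^{N}\leq\eta$. So $E^{*}$
satisfies the initial segment condition.

Thus $(N|\eta,E^{*})$ is a premouse. Since $F$ is $\mu$-complete, we have
\eqref{eq:goal}, and claim \ref{claim:fast} is proved.
\end{proof}

\section{\label{sec:reals}A construction with uncountably many reals}

If the construction is allowed to pass over candidates, we can make it break
down. We use the fully backgrounded construction of Mitchell and Steel, in
which every extender added is the restriction of an extender of the universe,
and so is countably complete there.

\begin{fact}[{\cite[\S\S11--12]{FSIT}; see also \cite{MSW}}]\label{fact:MS}
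Let $\delta$ be a Woodin cardinal.
\begin{enumerate}
\item The fully backgrounded construction with background extenders in
$V_{\delta}$ does not break down at a $1$-small level. If all its levels
$\cN_{\xi}$, $\xi<\delta$, are $1$-small, then $L[\cN_{\delta}]$ has a Woodin
cardinal $\leq\delta$ and has the same reals as $\cN_{\delta}$.
\item Suppose there is a measurable cardinal above $\delta$, and let
$B\in V_{\delta}$ be a premouse. The fully backgrounded construction over $B$,
with critical points above $o(B)$, reaches a level which is not $1$-small
above $B$, and does not break down before.
\end{enumerate}
\end{fact}

In (2), $B$ serves only as a base set and need not be iterable. Its elements
are included in all hulls.

We also use the countable stationary tower $\mathbb{Q}_{<\delta}$
\cite{larson}. If $\delta$ is Woodin and $G\subseteq\mathbb{Q}_{<\delta}$ is
generic, then the generic ultrapower is wellfounded and closed under
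$\omega$-sequences in $V[G]$. The embedding has critical point $\omega_{1}$,
and every element of $V_{\delta}$ is countable in $V[G]$.

\begin{lem}\label{lem:tower}
Assume every real has a sharp, and let $W_{0}$ be a small model with a
countable Woodin cardinal $\delta$. Then there is an elementary embedding
$j:W_{0}\to W$ into an inner model such that $\omega_{1}^{W}=\omega_{1}$, and
such that for $Z\in V_{j(\delta)}^{W}$, every countable subset of $Z$ is
contained in a subset of $Z$ which is countable in $W$.
\end{lem}

\begin{proof}
Iterate $W_{0}$ for $\omega_{1}$ steps by generic ultrapowers for the images
of $\mathbb{Q}_{<\delta}$, taking direct limits at limit stages. This gives
models $W_{\beta}$ and maps $j_{\beta,\gamma}$. Let $W=W_{\omega_{1}}$ and
$j=j_{0,\omega_{1}}$.

The models are wellfounded, by the argument of \cite[lemma 3.10]{woodin},
which we recall. Call $(\gamma,\eta,\xi)$ \emph{bad} if $\eta$ has cofinality
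greater than $\delta$, $\xi<\eta$, and in some generic extension there is such
an iteration of $V_{\eta}$ which first becomes illfounded at stage $\gamma$
and sends $\xi$ into the illfounded part. If some countable iterate of $W_{0}$
were illfounded, then by Shoenfield absoluteness $W_{0}$ would have a bad
triple. Take the lexicographically least one. Its entries are countable, since
they are definable in $W_{0}$ from $\delta$. So it has a witness in $V$. This
extends to an iteration $\langle W'_{\beta},j'_{\beta,\beta'}\rangle$ of
$W_{0}$, which is wellfounded before $\gamma$ by minimality. For some
$\beta<\gamma$, some $\xi'<j'_{0,\beta}(\xi)$ is sent into the illfounded
part. By absoluteness $W'_{\beta}$ has a bad triple
$(\gamma',j'_{0,\beta}(\eta),\xi')$ with $\gamma'\leq\gamma$. It precedes
$j'_{0,\beta}(\gamma,\eta,\xi)$, contrary to elementarity.

The ordinals $\omega_{1}^{W_{\beta}}$, $\beta<\omega_{1}$, are the critical
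points, and they are countable and increasing. So $\omega_{1}^{W}=\omega_{1}$.
Given a countable $z\subseteq Z\in V_{j(\delta)}^{W}$, choose
$\beta<\omega_{1}$ and $\bar{Z}$ such that
$Z=j_{\beta,\omega_{1}}(\bar{Z})$ and
$z\subseteq j_{\beta,\omega_{1}}[\bar{Z}]$. The set
$j_{\beta,\beta+1}[\bar{Z}]$ belongs to $W_{\beta+1}$ and is countable there.
So its image under $j_{\beta+1,\omega_{1}}$ is
$j_{\beta,\omega_{1}}[\bar{Z}]$, and this set is countable in $W$.
\end{proof}

\begin{thm}\label{thm:breakdown}
Assume there is a Woodin cardinal with a measurable cardinal above it. Then
there is a countably complete construction which reaches a level with
uncountably many reals and a countable projectum. It breaks down at that
level, because the corresponding standard parameter is not universal.
\end{thm}

\begin{proof}
We saw in section \ref{sec:maximal} that small models exist. Let $W_{0}$ be
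one for which $\omega_{1}^{W_{0}}$ is least, and let $\delta$ be a countable
Woodin cardinal of $W_{0}$. By minimality,
\begin{equation}
W_{0}\vDash\text{``there is no small model''}.\label{eq:minimal}
\end{equation}
Run the construction of fact \ref{fact:MS}(1) in $W_{0}$. A first level which
is not $1$-small would be of type I, and lemma \ref{lem:sharp}, applied in
$W_{0}$, would contradict \eqref{eq:minimal}. So all levels are $1$-small. Let
$N$ be the $\delta$-th level. Then $L[N]$ is a small model, so by minimality
again $\omega_{1}^{N}=\omega_{1}^{W_{0}}$.

Let $j:W_{0}\to W$ be given by lemma \ref{lem:tower}, and let
$\langle\cN_{\xi}\mid\xi\leq j(\delta)\rangle$ be the image of the
construction. Its extenders are countably complete in $W$, and hence in $V$,
by the covering property of $W$. So this is a countably complete construction
in $V$. Its last model $j(N)$ computes $\omega_{1}$ correctly. Thus
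$B=j(N)|\omega_{1}$ has uncountably many reals. By lemma \ref{lem:stage},
applied in $W$, there is $\xi^{*}$ with $\cN_{\xi^{*}}=\cM_{\xi^{*}}=B$.

Discard the stages after $\xi^{*}$, and continue instead with the construction
of fact \ref{fact:MS}(2) over $B$, performed in $V$. Its critical points are
above $\omega_{1}$. As long as no new bounded subset of $\omega_{1}$ is
defined, the usual rearrangement turns its levels into ordinary premice
extending $B$, and its cores into their ordinary cores. So this continues our
countably complete construction, up to and including the first level over
which a new bounded subset of $\omega_{1}$ is definable.

There is such a level. Otherwise we reach the first level $Q$ which is not
$1$-small above $B$. It is of type I, so lemma \ref{lem:sharp} applies to it.
Its $\Sigma_{1}$ theory $s$ is definable over $Q$, and so $s\in B\subseteq W$.
Then $W$ satisfies that there is a small model. This contradicts
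\eqref{eq:minimal} and the elementarity of $j$.

At the first such level $\cN$, let $n$ be least with
$\rho_{n+1}(\cN)<\omega_{1}$. The hull of $\rho_{n+1}(\cN)$ and the standard
parameter in $\mathfrak{C}_{n}(\cN)$ is countable. Its collapse therefore
omits some reals of $B$, all of which lie in $\mathfrak{C}_{n}(\cN)$. So the
parameter is not universal.
\end{proof}

\begin{rem}
Iterability fails in this construction before it breaks down. The $1$-small
level $B$ has uncountably many initial segments which project to $\omega$. By
comparison, those which are $(\omega,\omega_{1}+1)$-iterable are initial
segments of $M_{1}^{\#}$, so there are only countably many of them.
\end{rem}

\section{Further remarks and open questions}

Uniqueness of the next extender entered the proof of theorem
\ref{thm:maximal} through case 2 of theorem \ref{thm:inW}, and through the
resulting definition of the real $s$. We do not know whether uniqueness really
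fails. If it does, one may ask whether some way of choosing among the
candidates gives a maximal construction all of whose $1$-small levels are
iterable.

Both proofs use inner models with a Woodin cardinal. So they leave open what
happens when the sharp in Schindler's theorem exists but there is no inner
model with a Woodin cardinal. Does every countably complete construction have
iterable levels in that situation?

\end{document}
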